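\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[DIV=12]{typearea}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of the scaling hypothesis for Smoluchowski's
  coagulation equation with nearly constant kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Ca\~nizo and Throm showed that solutions to Smoluchowski's coagulation
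  equation with kernel $2+\eps W$, where $W$ is bounded and homogeneous of
  degree zero, become self-similar in weighted $L^1$ norms if $\eps$ is
  small. We give an elementary and self-contained proof. It rests on a
  scalar differential inequality for the Fourier transform, a square
  integrable minorant of the solution, and a formula for the linearised
  flow. Our smallness condition on $\eps$ does not depend on the initial
  datum, and for data with two moments the rate improves from
  $\frac12-O(\eps)$ to $1-O(\eps)$. We also show that the original
  statement fails for some values of its parameters. Our theorem contains
  it for all the other values, and corrects it where it fails.
\end{abstract}

\tableofcontents

\section{Introduction}

Smoluchowski's coagulation equation
\begin{equation}\label{eq:smol}
  \partial_\tau\phi(\tau,\xi)
  =\frac12\int_0^\xi K(\xi-\eta,\eta)\phi(\tau,\xi-\eta)\phi(\tau,\eta)\dd\eta
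  -\phi(\tau,\xi)\int_0^\infty K(\xi,\eta)\phi(\tau,\eta)\dd\eta
\end{equation}
governs the density $\phi\geq0$ of clusters of size $\xi>0$ when pairs of
clusters merge at rate $K$. It conserves the mass $\int\xi\phi\dd\xi$. For
a kernel of homogeneity zero, the \emph{scaling hypothesis} predicts that
\begin{equation}\label{eq:rescale}
  f(t,x):=e^{2t}\phi(e^t-1,e^tx)
\end{equation}
tends, as $t\to\infty$, to a \emph{self-similar profile} determined by the
mass alone. For $K=2$ and unit mass the profile is $G_0(x)=e^{-x}$.
Convergence in this case was proved in \cite{MP04,MP05}, and rates can be
found in \cite{CMM10,Sri11,CLT20}.

The first non-solvable kernels for which the hypothesis was verified are
those of Ca\~nizo and Throm \cite{CT19}, namely
\begin{equation}\label{eq:kernel}
  K=2+\eps W,\qquad 0\leq W\leq1,\qquad
  W(\xi,\eta)=W(\eta,\xi)=W(\lambda\xi,\lambda\eta)
  \quad\text{for all }\lambda>0,
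\end{equation}
with $W$ continuous and $\eps\geq0$ small. Our purpose is to give a much
shorter proof of their theorem. Let $L^1_k$ be the space with norm
\[
  \norm{g}_k:=\int_0^\infty|g(x)|(1+x)^k\dd x,
\]
so that $\norm{\cdot}_0$ is the $L^1$ norm. For $k>1$ and a nonnegative
datum $f_0=\phi(0,\cdot)$ we put
\[
  \kappa:=\min\{k-1,1\},\qquad
  R_k:=\norm{G_0}_k+\frac{k^k}{(k-1)^{k-1}},\qquad
  \theta(f_0):=\int_0^\infty\min\{f_0,G_0\}\dd x .
\]
Note that $\theta(f_0)>0$ whenever $f_0\neq0$.

\begin{theorem}\label{thm:main}
  Let $K$ be given by \eqref{eq:kernel}.
  \begin{enumerate}
  \item There is an absolute constant $\eps_1>0$ such that, for
    $0\leq\eps\leq\eps_1$, equation \eqref{eq:smol} has exactly one
    self-similar profile $G_\eps$ of unit mass.
  \item For every $k>1$ there are $\eps_2\in(0,\eps_1]$ and $M$, depending
    only on $k$, such that the following holds for $0\leq\eps\leq\eps_2$.
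    We have $\norm{G_\eps-G_0}_k\leq M\eps$, and for every nonnegative
    $f_0\in L^1_k$ of unit mass,
    \begin{equation}\label{eq:main}
      \norm{f(t)-G_\eps}_k\leq B\,e^{-(\kappa-M\eps)t}\,\norm{f_0-G_\eps}_k
      \qquad\text{for all }t\geq0.
    \end{equation}
    The constant $B$ depends only on $k$, on an upper bound $R$ for
    $\norm{f_0-G_\eps}_k$, and on a positive lower bound for $\theta(f_0)$.
  \item If $R<R_k$, there is $\eps_3\in(0,\eps_2]$, depending only on $k$
    and $R$, such that for $0\leq\eps\leq\eps_3$ the constant $B$ depends
    only on $k$ and $R$.
  \end{enumerate}
  The proof gives computable values for all of these constants.
\end{theorem}

In the original variables, \eqref{eq:main} is decay at the rate
$(1+\tau)^{-(\kappa-M\eps)}$.

The main result of \cite{CT19} (Theorem~1.2 there) consists of part~1
together with the following assertion, made for all $k>1$ and $R>0$.
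\begin{quote}
  $(\mathrm S_{k,R})$\quad There are $M=M(k)$, $\eps_3=\eps_3(k,R)>0$ and
  $B=B(k,R)$ such that \eqref{eq:main}, with $\frac12$ in place of
  $\kappa$, holds for $0\leq\eps<\eps_3$ and all nonnegative $f_0$ of unit
  mass with $\norm{f_0-G_\eps}_k\leq R$.
\end{quote}
Part~3 of Theorem~\ref{thm:main} proves this when $k\geq\frac32$ and
$R<R_k$. No more can be proved:

\begin{proposition}\label{prop:sharp}
  If $k<\frac32$ or $R\geq R_k$, then $(\mathrm S_{k,R})$ is false,
  already at $\eps=0$. Moreover, for $1<k<2$ the number $\kappa=k-1$ in
  \eqref{eq:main} cannot be increased.
\end{proposition}

The two obstructions are heavy tails and data concentrated near a lattice.
They correspond to two restrictions in the proof in \cite[Section~8]{CT19},
which takes $k>2$ and invokes a convergence theorem for data in $L^2$.
Thus Theorem~\ref{thm:main} contains the theorem of \cite{CT19} whenever the
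latter is true, and part~2 supplies the corrected statement otherwise.
Part~2 also gives more: one value of $\eps$ serves for all initial data.

Part~1 was known before \cite{CT19}, for larger classes of kernels. See
\cite{FL05,EMR05} for the existence theory of profiles and
\cite{NV14,NTV15,Thr19} for uniqueness. The argument of \cite{CT19} takes
from \cite{CMM10} an $L^2$ convergence theorem and a spectral gap in
$H^{-1}(e^{\mu x})$, and it moves the gap to $L^1_k$ by restricting and
enlarging the space. It also needs an existence theorem and several a
priori estimates for the profiles. We use none of these results. From
\cite{CT19} we keep the spaces $L^1_k$ and the final perturbation argument
by Duhamel's formula. The proof has three ingredients.

\begin{enumerate}
\item For $K=2$, the transform $\int(1-e^{-z\xi})\phi\dd\xi$ solves a
  Riccati equation, so its reciprocal solves a linear one. This classical
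  fact underlies \cite{MP04,MP05}, and for real $z$ the transform was
  applied to perturbed profiles in \cite{NV14,NTV15}. We observe that for
  imaginary $z$ the perturbation changes the linear equation by an error
  controlled by its own solution. Hence $\hat f(t)$ is eventually uniformly
  close to $\hat G_0$.
\item We construct a function $u\leq f$ which lies in $L^2$, solves a pure
  convolution equation, and eventually accounts for almost all of $f$.
  Plancherel's theorem then turns the Fourier estimate into an $L^1$
  estimate. The idea of splitting a solution into a regular part and a
  small remainder comes from kinetic theory; see for instance \cite{MV04}.
\item The equation linearised at $G_0$ can be solved in closed form, and
  the spectral gap in $L^1_k$ is read off from the formula. In the same
  spirit, an explicit inverse of the linearised operator is used in
  \cite{Thr19}, and an explicit linearised semigroup for a
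  coagulation-fragmentation model in \cite{BT26}. The rate $k-1$ appears in
  \cite{CLT20}, for $K=2$ and in Laplace norms.
\end{enumerate}
We are not aware of an earlier use of the inequality in the first step or
of the minorant in the second.

Section~\ref{sec:prelim} fixes the notation. The first two steps are
carried out in Section~\ref{sec:stability} and the third in
Section~\ref{sec:gap}. Sections~\ref{sec:profiles} and~\ref{sec:conv}
deduce Theorem~\ref{thm:main}. The counterexamples of
Proposition~\ref{prop:sharp} are in Appendix~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

Functions are defined on $(0,\infty)$ and extended by zero. We write $*$
for convolution and $\hat g(\omega)=\int e^{-i\omega x}g(x)\dd x$. We
always assume $0\leq\eps\leq1$.

\subsection{The coagulation operator and existence of solutions}

For a bounded symmetric kernel $K$, the right-hand side of \eqref{eq:smol}
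is $\C_K(\phi,\phi)$, where the symmetric bilinear map $\C_K$ is
characterised by
\begin{equation}\label{eq:weak}
  \int\psi\,\C_K(g,h)\dd x
  =\frac12\iint K(x,y)\bigl[\psi(x+y)-\psi(x)-\psi(y)\bigr]g(x)h(y)\dd x\dd y .
\end{equation}
In particular $\C_2(g,g)=g*g-2g\int g$, and $\C_K(g,h)$ has zero mass. For
$k\geq1$ we have $(1+x+y)^k\leq2^{k-1}[(1+x)^k+(1+y)^k]$, so
\begin{equation}\label{eq:tame}
  \norm{\C_K(g,h)}_k\leq
  2^k\norm{K}_{L^\infty}\bigl(\norm{g}_0\norm{h}_k+\norm{g}_k\norm{h}_0\bigr).
\end{equation}
Thus \eqref{eq:smol} is an ordinary differential equation in $L^1_k$ with a
locally Lipschitz right-hand side. Nonnegative data give nonnegative
solutions: solve the equation with $|\phi|$ in place of $\phi$ in the gain
term, and use an integrating factor for the loss term. Then $\norm{\phi}_0$
is nonincreasing, so by \eqref{eq:tame} the solution is global. Its mass is
constant.

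\subsection{Self-similar variables}

As $K$ has homogeneity zero, the function \eqref{eq:rescale} solves
\begin{equation}\label{eq:ss}
  \partial_tf=x\partial_xf+2f+\C_K(f,f).
\end{equation}
Here and below, an equation $\partial_tg=x\partial_xg+F$, with $F$
continuous in time with values in $L^1$, is understood in the mild sense:
\begin{equation}\label{eq:mild}
  g(t,x)=g(0,e^tx)+\int_0^tF(s,e^{t-s}x)\dd s .
\end{equation}
It implies $\frac{\mathrm d}{\mathrm dt}\int g=-\int g+\int F$. A
\emph{self-similar profile} is a nonnegative stationary solution
$G\in L^1_1$ of \eqref{eq:ss}. For $K=2$ the function $G_0$ is one, because
$xG_0'+G_0*G_0=0$ and $\int G_0=1$.

\subsection{The desingularised Fourier transform}

We set
\[
  \T g(\omega):=\int_0^\infty(1-e^{-i\omega x})g(x)\dd x
  =\hat g(0)-\hat g(\omega),
  \qquad\text{so that}\qquad \T G_0(\omega)=\frac{i\omega}{1+i\omega}.
\]
By the Riemann--Lebesgue lemma, $\T$ is injective on $L^1$. If
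$\psi(x)=1-e^{-zx}$ with $\re z\geq0$, then \eqref{eq:weak} becomes
\begin{equation}\label{eq:product}
  \int\psi\,\C_K(g,h)\dd x
  =-\frac12\iint K(x,y)\psi(x)\psi(y)g(x)h(y)\dd x\dd y .
\end{equation}
In particular $\T\C_2(g,h)=-\T g\,\T h$. Finally, \eqref{eq:mild} shows
that, for fixed $\omega$,
\begin{equation}\label{eq:char}
  b(t):=\T[g(t)](e^t\omega)\qquad\text{satisfies}\qquad
  b'=-b+\T[F(t)](e^t\omega).
\end{equation}

\subsection{Conventions and two elementary estimates}

From now on $k>1$ is fixed and $f$ is a nonnegative solution of
\eqref{eq:ss} with unit mass and $f_0\in L^1_k$. We write
\[
  h:=f-G_0,\qquad m(t):=\int f(t,x)\dd x,\qquad\theta:=\theta(f_0)\in(0,1].
\]
The letters $C,c$ denote positive constants that depend only on $k$, and
``$\eps$ is small'' means that $\eps$ is below a threshold that depends
only on $k$. The letter $B$ denotes constants that may also depend on an
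upper bound for $\norm{f_0}_k$ and a positive lower bound for $\theta$. All
of them may change from line to line. For a function $y(t)$ and a number
$\delta\in[0,1]$ we write
\[
  y\preceq\delta\qquad\text{if}\qquad
  y(t)\leq C\delta+Be^{-ct}\quad\text{for all }t\geq0 .
\]
So the datum affects only the transient term.

\begin{lemma}\label{lem:m}
  We have $m(t)\leq1+Be^{-t}$ and $|m-1|\preceq\eps$.
\end{lemma}

\begin{proof}
  By \eqref{eq:weak}, $m-(1+\frac\eps2)m^2\leq m'\leq m-m^2$. Therefore
  $m'\leq1-m$ and $(1/m)'\leq1-1/m+\eps/2$. Since
  $\theta\leq m(0)\leq\norm{f_0}_k$, this gives
  $m-1\leq\norm{f_0}_ke^{-t}$ and $1-m\leq1/m-1\leq e^{-t}/\theta+\eps/2$.
\end{proof}

In particular, a relation $y\preceq\delta$ is preserved when $y$ is
multiplied by $m$.

\begin{lemma}\label{lem:gronwall}
  Let $\lambda\in\{\kappa,\frac12,1\}$ and $Y\geq0$, and let
  $y,\alpha,\beta\geq0$ be continuous functions with
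  \[
    y(t)\leq Ye^{-\lambda t}
    +\int_0^te^{-\lambda(t-s)}\bigl(\alpha(s)y(s)+\beta(s)\bigr)\dd s .
  \]
  Suppose that $\beta\preceq\eps$ and $\alpha(t)\leq\alpha_0+Be^{-ct}$, with
  $0\leq\alpha_0\leq\lambda/2$. Then
  \[
    y(t)\leq BYe^{-(\lambda-\alpha_0)t}+\rho(t),
  \]
  where $\rho\preceq\eps$ depends only on $\lambda,\alpha,\beta$ and
  vanishes if $\beta=0$. In particular, $y\preceq\eps$ if $Y\leq B$.
\end{lemma}

\begin{proof}
  Put $E(s,t)=\exp\int_s^t(\alpha-\lambda)$ and
  $\rho(t)=\int_0^tE(s,t)\beta(s)\dd s$. Gronwall's inequality gives
  $y(t)\leq YE(0,t)+\rho(t)$. Since $e^{Ar}\leq1+e^Ar$ for $A\geq0$ and
  $0\leq r\leq1$,
  \[
    E(s,t)\leq e^{-(\lambda-\alpha_0)(t-s)}(1+Be^{-cs}).
  \]
  It remains to note that $(1+Be^{-cs})\beta(s)\preceq\eps$, and that
  convolution in time with $e^{-\lambda t/2}$ preserves this relation.
\end{proof}

\section{Stability with respect to the perturbation}\label{sec:stability}

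In this section we show that every solution is eventually close to $G_0$ in
$L^1$. We work directly with the perturbed equation, on the whole time
axis.

\subsection{Stability of the Fourier transform}

We begin with the initial datum. The bound at high frequencies is a
quantitative form of Cram\'er's condition; compare \cite[Appendix~B]{CT19}.

\begin{lemma}\label{lem:datum}
  For $\omega\neq0$ we have
  $|1/\T f_0(\omega)-1/\T G_0(\omega)|\leq B(1+|\omega|^{\kappa-1})$.
\end{lemma}

\begin{proof}
  Recall that $1/\T G_0(\omega)=1+1/(i\omega)$. As $f_0$ has unit mass and
  $|1-e^{-iy}-iy|\leq2|y|^{1+\kappa}$, we have
  $|\T f_0(\omega)-i\omega|\leq2\norm{f_0}_k|\omega|^{1+\kappa}$. For
  $|\omega|\leq\omega_0:=(4\norm{f_0}_k)^{-1/\kappa}$ it follows that
  $|\T f_0(\omega)|\geq|\omega|/2$, and then that
  $|1/\T f_0(\omega)-1/(i\omega)|\leq4\norm{f_0}_k|\omega|^{\kappa-1}$.

  For $|\omega|>\omega_0$ it suffices to bound $|\T f_0|$ from below. The
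  image of $e^{-x}\dd x$ under $x\mapsto\omega x \bmod 2\pi$ has density at
  most
  $|\omega|^{-1}\sum_{j\geq0}e^{-2\pi j/|\omega|}\leq A:=1+1/\omega_0$.
  Let $\delta=\theta/(4A)$. The set where
  $\operatorname{dist}(\omega x,2\pi\mathbb Z)<\delta$ then carries at most
  $\theta/2$ of the integral of $\min\{f_0,G_0\}$. Hence
  \[
    \re\T f_0(\omega)=\int(1-\cos\omega x)f_0\dd x
    \geq(1-\cos\delta)\,\theta/2 .\qedhere
  \]
\end{proof}

\begin{proposition}\label{prop:fourier}
  If $\eps\leq\kappa/2$, then $\norm{\hat h}_{L^\infty}\preceq\eps$.
\end{proposition}

\begin{proof}
  Fix $\omega\neq0$ and let $\zeta=e^t\omega$, $\psi(x)=1-e^{-i\zeta x}$
  and $b(t)=\T[f(t)](\zeta)$. Then $\re b>0$, and $|\psi|^2=2\re\psi$. By
  \eqref{eq:char}, \eqref{eq:product} and the Cauchy--Schwarz inequality,
  \[
    |b'-b+b^2|\leq\frac\eps2\Bigl(\int|\psi|f\dd x\Bigr)^2
    \leq\frac\eps2\,m\int|\psi|^2f\dd x=\eps m\re b .
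  \]
  Dividing by $|b|^2$, we find that $Z:=1/b$ satisfies
  \begin{equation}\label{eq:key}
    |Z'+Z-1|\leq\eps m\re Z .
  \end{equation}
  The function $Z_*:=1/\T G_0(\zeta)=1+1/(i\zeta)$ solves $Z_*'+Z_*=1$ and
  has real part $1$. So $D:=Z-Z_*$ obeys $|D'+D|\leq\eps m(1+|D|)$.
  Lemma~\ref{lem:gronwall}, with $\lambda=1$, $\alpha=\beta=\eps m$ and
  $\alpha_0=\eps$, yields
  \[
    |D(t)|\leq B|D(0)|e^{-(1-\eps)t}+\rho(t),
  \]
  where $\rho\preceq\eps$ does not depend on $\omega$. Now
  $|Z_*(t)|\geq\max\{1,|\zeta|^{-1}\}\geq|\zeta|^{\kappa-1}$, so
  Lemma~\ref{lem:datum} gives $|D(0)|\leq Be^{(1-\kappa)t}|Z_*(t)|$. Using
  also $|b|\leq2m$, we get
  \[
    |\T[h(t)](\zeta)|=|b|\,\frac{|D|}{|Z_*|}
    \leq2m\bigl(Be^{-(\kappa-\eps)t}+\rho(t)\bigr)\preceq\eps .
  \]
  For each $t$ the frequency $\zeta\neq0$ is arbitrary, and
  $\hat h=m-1-\T h$.
\end{proof}

\subsection{Stability in \texorpdfstring{$L^1$}{L1}}

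Plancherel's theorem does not apply to $f$, which need not lie in $L^2$. We
apply it to the following minorant instead. For $\eps=0$ it counts the
clusters with at least one ancestor in the part $\min\{f_0,G_0\}$ of the
initial population.

\begin{lemma}\label{lem:minorant}
  There is $u\in C([0,\infty);L^1\cap L^2)$ such that $0\leq u\leq f$,
  $u(0)=\min\{f_0,G_0\}$ and
  \begin{equation}\label{eq:u}
    \partial_tu=x\partial_xu+\gamma u+2f*u-u*u,
    \qquad\text{where }\gamma:=2-(2+\eps)m .
  \end{equation}
\end{lemma}

\begin{proof}
  We use the original variables. With $n(\tau)=\int\phi$, equation
  \eqref{eq:smol} reads
  \[
    \partial_\tau\phi=\phi*\phi-(2+\eps)n\phi+S,
    \qquad S:=\eps\bigl(\C_W(\phi,\phi)+n\phi\bigr),
  \]
  and $S\geq0$ because $0\leq W\leq1$. Keep $n$ and $S$ fixed, put
  $N(\tau)=(2+\eps)\int_0^\tau n$, and consider the map
  \[
    v\longmapsto e^{-N(\tau)}(f_0-G_0)_+
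    +\int_0^\tau e^{N(\sigma)-N(\tau)}(v*v+S)(\sigma)\dd\sigma .
  \]
  It is order preserving on nonnegative functions, and the image of $\phi$
  is at most $\phi$. Its iterates, starting from $0$, therefore increase to
  a fixed point $v$ with $0\leq v\leq\phi$. The difference $\chi=\phi-v$
  satisfies
  \[
    \partial_\tau\chi=(\phi+v)*\chi-(2+\eps)n\chi,\qquad
    \chi(0)=\min\{f_0,G_0\}\in L^1\cap L^2 .
  \]
  For given $\phi+v$ this is a linear equation. By Young's inequality it is
  well posed both in $L^1$ and in $L^1\cap L^2$, so $\chi$ is continuous in
  the latter space. Write $\phi+v=2\phi-\chi$ and let $u$ be $\chi$ in the
  variables \eqref{eq:rescale}.
\end{proof}

\begin{proposition}\label{prop:L1}
  If $\eps$ is small, then $\norm{h}_0\preceq\sqrt\eps$.
\end{proposition}

\begin{proof}
  We first show that $u$ makes up almost all of $f$. By \eqref{eq:u},
  $U:=\int u$ solves $U'=U(1-\eps m-U)$ with $U(0)=\theta$. Hence $U>0$,
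  and $y:=1/U-1$ satisfies $y'+y=\eps m(1+y)$. Lemma~\ref{lem:gronwall}
  gives $|y|\preceq\eps$. Since $1-U\leq y$,
  \[
    \norm{f-u}_0=m-U\preceq\eps .
  \]

  Next, let $w:=u-G_0$. Subtracting $xG_0'+G_0*G_0=0$ from \eqref{eq:u} and
  writing $f=G_0+h$, we obtain
  \[
    \partial_tw=x\partial_xw+F,\qquad F:=\gamma u+2h*u-w*w .
  \]
  We have $\norm{\hat w}_{L^\infty}\leq\norm{\hat h}_{L^\infty}+\norm{f-u}_0$
  and $\norm{u}_{L^2}\leq1+\norm{w}_{L^2}$. So, by Plancherel's theorem,
  \[
    \norm{F}_{L^2}\leq\alpha\,(1+\norm{w}_{L^2}),\qquad
    \alpha:=|\gamma|+3\norm{\hat h}_{L^\infty}+\norm{f-u}_0 ,
  \]
  and $\alpha\preceq\eps$ by Lemma~\ref{lem:m} and
  Proposition~\ref{prop:fourier}. The dilation $g\mapsto g(e^t\,\cdot)$
  multiplies the $L^2$ norm by $e^{-t/2}$, and $\norm{w(0)}_{L^2}\leq1$.
  Formula \eqref{eq:mild} and Lemma~\ref{lem:gronwall}, with
  $\lambda=\frac12$ and $\beta=\alpha$, now give
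  $\norm{w}_{L^2}\preceq\eps$.

  Finally, $f\geq u\geq0$ implies
  $(G_0-f)_+\leq\min\{G_0,|w|\}\leq\sqrt{G_0|w|}$. By H\"older's
  inequality,
  \[
    \norm{h}_0=m-1+2\int(G_0-f)_+\dd x
    \leq m-1+3\norm{w}_{L^2}^{1/2}\preceq\sqrt\eps .\qedhere
  \]
\end{proof}

\section{Spectral gap of the linearised operator}\label{sec:gap}

The linearisation of \eqref{eq:ss} at $G_0$ for $K=2$ is
$\Lin g:=x\partial_xg+2g+2\C_2(G_0,g)$.

\begin{proposition}\label{prop:gap}
  Let $g,F\in C([0,\infty);L^1_k)$ satisfy $\partial_tg=\Lin g+F$. If
  $g(0)$ and every $F(t)$ have zero mass, then
  \[
    \norm{g(t)}_k\leq Ce^{-\kappa t}\norm{g(0)}_k
    +C\int_0^te^{-\kappa(t-s)}\norm{F(s)}_k\dd s .
  \]
\end{proposition}

\begin{proof}
  Let $H(x):=(G_0*G_0)(x)=xe^{-x}$ for $x>0$. For $t\geq0$ put $a=e^{-t}$
  and $p=2a(1-a)G_0+(1-a)^2H$, and define, for $v\in L^1_k$,
  \begin{equation}\label{eq:P}
    P_tv(x):=v(x/a)+\frac1a\int_0^\infty\bigl[p(x-ay)-p(x)\bigr]v(y)\dd y .
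  \end{equation}
  The two terms have transforms $a\T v(a\zeta)$ and
  $a^{-1}\hat p(\zeta)\T v(a\zeta)$. Since
  $a^2+\hat p=(a+(1-a)\hat G_0)^2$, we get
  \[
    \T[P_tv](\zeta)=\frac1a\Bigl(\frac{1+ia\zeta}{1+i\zeta}\Bigr)^2\T v(a\zeta).
  \]
  On the other hand, by \eqref{eq:char} and \eqref{eq:product}, the
  function $b(t)=\T[g(t)](e^t\omega)$ solves
  \[
    b'=b-\frac{2ie^t\omega}{1+ie^t\omega}\,b+\T[F(t)](e^t\omega).
  \]
  Solving this with the integrating factor $e^{-t}(1+ie^t\omega)^2$, and
  using that $\T$ is injective, we find
  \[
    g(t)=P_tg(0)+\int_0^tP_{t-s}F(s)\dd s .
  \]

  It remains to prove $\norm{P_tv}_k\leq Ca^\kappa\norm{v}_k$ for $v$ of
  zero mass. For $r>0$ we have
  \[
    \norm{G_0(\cdot-r)-G_0}_k\leq C(r+r^k),\qquad
    \norm{H(\cdot-r)-H+rH'}_k\leq C(r^{1+\kappa}+r^k).
  \]
  Indeed, for $r\geq1$ both bounds follow from the triangle inequality. For
  $r\leq1$, a translation by $r$ changes $G_0$ and $H$, and hence
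  $H'=G_0-H$, by at most $Cr$ in $L^1_k$. This gives the first bound, and
  the second follows from
  $H(\cdot-r)-H+rH'=\int_0^r\bigl(H'-H'(\cdot-s)\bigr)\dd s$ and
  $\kappa\leq1$.

  With $r=ay$, the two right-hand sides are at most $Ca(1+y)^k$ and
  $Ca^{1+\kappa}(1+y)^k$, because $1+\kappa\leq k$. Since
  $\int yv(y)\dd y=0$, we may add $ayH'(x)$ to $H(x-ay)-H(x)$ in
  \eqref{eq:P}. The terms $v(x/a)$, $G_0$ and $H$ then contribute at most
  $a\norm{v}_k$, $Ca\norm{v}_k$ and $Ca^\kappa\norm{v}_k$, respectively.
\end{proof}

\section{Existence and uniqueness of profiles}\label{sec:profiles}

\subsection{Stability and contraction in weighted norms}

By \eqref{eq:tame}, smallness in the unweighted norm is enough to absorb
the quadratic term. This is why no moment estimates are needed.

\begin{proposition}\label{prop:weighted}
  If $\eps$ is small, then
  \begin{equation}\label{eq:close}
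    \norm{f(t)-G_0}_k\leq C\eps+Be^{-ct}\qquad\text{for all }t\geq0 .
  \end{equation}
\end{proposition}

\begin{proof}
  We have $\partial_th=\Lin h+F$ with $F=\C_2(h,h)+\eps\C_W(f,f)$. Both
  $h(0)$ and $F$ have zero mass, and \eqref{eq:tame} gives
  \[
    \norm{F}_k\leq C(\norm{h}_0+\eps m)\norm{h}_k+C\eps m .
  \]
  Insert this in Proposition~\ref{prop:gap} and apply
  Lemma~\ref{lem:gronwall} with $\lambda=\kappa$ and $\beta=C\eps m$. By
  Proposition~\ref{prop:L1} we may take $\alpha_0=C\sqrt\eps$, which is at
  most $\kappa/2$ for small $\eps$.
\end{proof}

\begin{lemma}\label{lem:contraction}
  There is $M=M(k)$ such that the following holds for small $\eps$. Let $f$
  and $\tilde f$ be solutions of \eqref{eq:ss} in $L^1_k$, of unit mass,
  which both satisfy \eqref{eq:close} with the constants $C,c$ of
  Proposition~\ref{prop:weighted} and some $B$. Then
  \[
    \norm{f(t)-\tilde f(t)}_k\leq
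    B'e^{-(\kappa-M\eps)t}\norm{f(0)-\tilde f(0)}_k ,
  \]
  where $M\eps\leq\kappa/2$ and $B'$ depends only on $k$ and $B$.
\end{lemma}

\begin{proof}
  The difference $g=f-\tilde f$ has zero mass and solves
  $\partial_tg=\Lin g+F$, with
  \[
    F=\C_2(f+\tilde f-2G_0,g)+\eps\C_W(f+\tilde f,g).
  \]
  By \eqref{eq:tame} and \eqref{eq:close},
  $\norm{F}_k\leq C(\eps+Be^{-ct})\norm{g}_k$. The claim follows from
  Proposition~\ref{prop:gap} and Lemma~\ref{lem:gronwall}, with
  $\lambda=\kappa$, $\beta=0$ and $\alpha_0=M\eps$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proposition}\label{prop:exist}
  If $\eps$ is small, there is a self-similar profile $G\in L^1_k$ of unit
  mass with $\norm{G-G_0}_k\leq C\eps$, where $C$ is the constant in
  \eqref{eq:close}.
\end{proposition}

\begin{proof}
  Let $f$ be the solution with $f_0=G_0$. Every translate $f(s+\cdot)$,
  $s\geq0$, is a solution which satisfies \eqref{eq:close} with the same
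  constants. By Lemma~\ref{lem:contraction},
  $\norm{f(s+t)-f(t)}_k\to0$ as $t\to\infty$, uniformly in $s$. So $f(t)$
  has a limit $G$ in $L^1_k$. It is nonnegative, has unit mass, and
  satisfies $\norm{G-G_0}_k\leq C\eps$. Letting $s\to\infty$ in the mild
  form of the equation for $f(s+\cdot)$ shows that $G$ is stationary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
  We take $k=2$, and let $\eps_1$ be the smallest of the corresponding
  thresholds above. Existence is Proposition~\ref{prop:exist}.

  Let $G$ be any profile of unit mass. Then
  $\phi=(1+\tau)^{-2}G(\xi/(1+\tau))$ solves \eqref{eq:smol}. Take
  $\psi(x)=1-e^{-qx}\leq qx$ with $q>0$, and differentiate $\int\psi\phi$
  at $\tau=0$. By \eqref{eq:product},
  \[
    \int\bigl(1-(1+qx)e^{-qx}\bigr)G(x)\dd x
    =\frac12\iint K(x,y)\psi(x)\psi(y)G(x)G(y)\dd x\dd y\leq\frac32q^2 .
  \]
  The integrand on the left is nonnegative. Dividing by $q^2$ and letting
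  $q\to0$, Fatou's lemma gives $\int x^2G\dd x\leq3$, so $G\in L^1_2$.

  Proposition~\ref{prop:weighted} and Lemma~\ref{lem:contraction} therefore
  apply to any two profiles of unit mass. Their distance is constant in
  time and tends to zero, so they coincide.
\end{proof}

\section{Convergence to equilibrium}\label{sec:conv}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts 2 and 3]
  Let $k>1$, and let $\eps_2\leq\eps_1$ be below all the thresholds above
  for this $k$. By part~1, the profile of Proposition~\ref{prop:exist} is
  $G_\eps$. Hence $G_\eps$ satisfies \eqref{eq:close}, and
  $\norm{G_\eps-G_0}_k\leq M\eps$ after increasing $M$ if necessary. Now
  \eqref{eq:main} is Lemma~\ref{lem:contraction} with $\tilde f=G_\eps$.
  The constant has the stated dependence, since
  $\norm{f_0}_k\leq R+\norm{G_0}_k+M$. This proves part~2.

  For part~3 we only need a lower bound for $\theta$. The minimum of
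  $(1+x)^k/x$ is $k^k/(k-1)^{k-1}$, attained at $x_*:=1/(k-1)$. As $f_0$
  has unit mass, $\norm{f_0}_k+\norm{G_0}_k\geq R_k$. Moreover,
  \begin{equation}\label{eq:overlap}
    \norm{f_0-G_0}_k=\norm{f_0}_k+\norm{G_0}_k-2\norm{\min\{f_0,G_0\}}_k ,
  \end{equation}
  and the left-hand side is at most $R+M\eps$. Let
  $\eps_3=\min\{\eps_2,(R_k-R)/(2M)\}$. For $\eps\leq\eps_3$, the
  Cauchy--Schwarz inequality gives
  \[
    \frac{R_k-R}{4}\leq\norm{\min\{f_0,G_0\}}_k
    \leq\theta^{1/2}\norm{G_0}_{2k}^{1/2}.\qedhere
  \]
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:sharp}}\label{sec:sharp}

Both examples have $\eps=0$, so that the profile is $G_0$.

\paragraph{Heavy tails.}
Let $1<k<p<2$ and $0<\delta<1$, and take
\[
  f_0=(1-\delta)G_0+\delta\,p(p-1)(1+x)^{-p-1}.
\]
This datum has unit mass, and $\norm{f_0-G_0}_k\leq R$ if $\delta$ is small
enough. For $A\geq0$ the function $(\xi-A)_+$ is superadditive, so by
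\eqref{eq:weak} its integral against $\phi(\tau)$ is nondecreasing in
$\tau$. With $A=te^t$ this gives
\[
  \int(x-t)_+f(t,x)\dd x\geq\int(\xi-te^t)_+f_0(\xi)\dd\xi
  \geq\delta(1+te^t)^{1-p}.
\]
Since $\int(x-t)_+G_0\dd x=e^{-t}$, we obtain
$\norm{f(t)-G_0}_k\geq\delta(1+te^t)^{1-p}-e^{-t}$. This is not
$O(e^{-\lambda t})$ for any $\lambda>p-1$. As $p$ can be arbitrarily close
to $k$, no rate larger than $k-1$ holds for all data. In particular
$(\mathrm S_{k,R})$ fails for $k<\frac32$ and every $R>0$.

\paragraph{Data near a lattice.}
Let $k>1$ and $x_*=1/(k-1)$. For small $\delta>0$ let $f_0^\delta$ equal
$(2\delta x_*)^{-1}$ on $[x_*-\delta,x_*+\delta]$ and zero elsewhere. It has
unit mass, and
\[
  \norm{f_0^\delta}_k=\frac{(1+x_*)^k}{x_*}+O(\delta^2),\qquad
  \norm{\min\{f_0^\delta,G_0\}}_k\geq c\,\delta .
\]
By \eqref{eq:overlap}, $\norm{f_0^\delta-G_0}_k<R_k$ for all small $\delta$.
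The set
\[
  \Sigma_\delta=\bigcup_{j\geq1}\,[\,j(x_*-\delta),\,j(x_*+\delta)\,]
\]
is closed under addition. So the functions vanishing outside it form a
closed subspace of $L^1_k$ which is stable under $\C_2$, and the solution
$f^\delta(t)$ vanishes outside $e^{-t}\Sigma_\delta$. As $\delta\to0$ these
sets decrease to a null set. Hence
\[
  \liminf_{\delta\to0}\norm{f^\delta(t)-G_0}_k\geq\int G_0\dd x=1
  \qquad\text{for every }t\geq0 .
\]
If $(\mathrm S_{k,R})$ held for some $R\geq R_k$, we would get
$1\leq BRe^{-t/2}$ for all $t\geq0$, which is impossible. \qed

\end{document}
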